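\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\hb}{\bar h}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Cubical posets with a negative $h$-number]
{Cohen-Macaulay cubical posets with a negative cubical $h$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin's conjecture for cubical posets says that the cubical $h$-vector of a
Cohen-Macaulay cubical poset is nonnegative. We show that it fails over the
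rational numbers in all large dimensions.

The starting point is a coefficient system on the Fano plane, which gives a
Betti number larger than the corresponding $h$-number. We amplify this excess
by taking powers, and then replace the coefficients by cells.
\end{abstract}

\maketitle

\section*{Introduction}

A Cohen-Macaulay simplicial complex has nonnegative $h$-vector. Stanley
\cite{St91} showed that this remains true for simplicial posets, that is, for
regular cell complexes whose cells are simplices. Regular cell complexes whose
cells are cubes are called cubical posets. For cubical cells the counterpart
of the $h$-vector was found by Adin \cite{Ad}, who proved it nonnegative in the
shellable case and asked whether Cohen-Macaulayness is enough
\cite[Question 1]{Ad}. Our main result, Theorem \ref{main}, is that
\emph{in every sufficiently large dimension there is a cubical poset which is
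Cohen-Macaulay over $\QQ$ and whose cubical $h$-vector has a negative entry.}

The question occurs in the literature in two forms. Ehrenborg and Hetyei
\cite{EH} state it as a conjecture for all Cohen-Macaulay cubical posets, and
this is the conjecture we disprove. Adin's argument for shellable complexes is
valid in this generality, see \cite[Section 2]{At21}. So is the theorem of
Athanasiadis \cite{At12} that the second last entry is nonnegative in the
Cohen-Macaulay case. Adin himself, and Stanley in \cite{St00}, assume in
addition the intersection property: two cells which meet do so in a single
face. Our examples do not have this property, and we do not settle this narrower
form of the question. Our result shows that a proof of it would have to use the
intersection property, in contrast to the simplicial case.

In Section 1 we recall the cubical $h$-vector and extend the short version of
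it to systems of vector spaces on a cubical poset. We also recall how a
simplicial complex of independent vectors over $\FF_2$ gives a cubical poset,
whose homology is computed by the restrictions of the complex.

In Section 2 we apply this to the Fano plane. We find a system whose local
homology is that of a Cohen-Macaulay complex and whose normalized short
$h$-polynomial is $28t+47t^2$, while its second Betti number is at least $48$.

In Section 3 we pass to the $m$'th power of this system. At a cost of $47^m$
times a polynomial in $m$ we separate a homology group of dimension at least
$48^m$ from the rest of the homology, and then remove it. This gives a
counterexample with coefficients.

In the last section we turn it into a cubical poset. We do this in such a way
that all unwanted homology lies in low degrees, where it can be killed without
changing the last part of the $h$-vector.

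Some of the ideas have close relatives elsewhere. Blasiak, Kleinberg and
Lubetzky \cite{BKL} amplify by products a small gap coming from the Fano and
non-Fano matroids, in the setting of network coding. Removing homology by an
extension with a syzygy is a device from the theory of Cohen-Macaulay
approximations \cite{AB}. Several cells with a common boundary are used in
\cite{St91} to prescribe $h$-vectors.

\section{Cubical posets and coefficient systems}

Vector spaces of coefficients are finite dimensional over $\QQ$, and all
homology is rational. We write $I$ for the interval $[0,1]$.

\subsection*{The cubical $h$-vector}

A \emph{cubical poset} is a finite poset $P$ such that for each $\sigma$ in $P$
the elements $\tau\le\sigma$ form the poset of nonempty faces of a cube. (We
leave out the empty face.) We identify $P$ with the regular cell complex of
which it is the face poset. Products of cubical posets are cubical posets.

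A \emph{folding} $\pi:P\to B$ is a map of cubical posets which takes the faces
of each $\sigma$ isomorphically to the faces of $\pi(\sigma)$. Its mapping
cylinder is obtained by gluing $P\times I$ to $B$ along $P\times\{0\}$. This is
again a cubical poset, and it deformation retracts to $B$.

Let $P$ have dimension $D$. Its short cubical $h$-vector is defined by
\[ \sum_{i=0}^D h^{sc}_i t^i=\sum_{\sigma\in P}(2t)^{\dim\sigma}
   (1-t)^{D-\dim\sigma}. \]
Its \emph{cubical $h$-vector} $(h_0,\ldots,h_{D+1})$ is defined by $h_0=2^D$
and $h_i+h_{i+1}=h_i^{sc}$.

\subsection*{Coefficient systems}

A \emph{system} $C$ on $P$ consists of vector spaces $C_\sigma$ and compatible
restriction maps $C_\sigma\to C_\tau$ for $\tau\le\sigma$. With the incidence
signs of $P$ these give a chain complex $\Ch(C)=\oplus_\sigma C_\sigma$, with
homology $H_i(C)$ and Euler characteristic $\chi(C)$.

The \emph{local complex} at $\tau$ is the quotient
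$\oplus_{\sigma\ge\tau}C_\sigma$, where we put $C_\sigma$ in degree
$\dim\sigma-\dim\tau$. We denote its homology by $H_i^\tau(C)$ and its Euler
characteristic by $\chi^\tau(C)$. When $C$ is the constant system $\QQ$ we write
$P$ in place of $C$.

\begin{definition}
The system $C$ is \emph{locally CM} if $H_i^\tau(C)=0$ for all $\tau$ and all
$i<\codim\tau=D-\dim\tau$.
\end{definition}

Up to a shift, $H^\tau_*(P)$ is the local homology of $P$ at an interior point
of $\tau$. So by \cite{Mu}, $P$ is Cohen-Macaulay (CM) if and only if its
constant system is locally CM and $\tilde H_i(P)=0$ for $i<D$. Extensions of
locally CM systems are locally CM. So are external tensor products
$C\boxtimes C'$, by the K\"unneth formula.

\begin{remark}\label{delete}
Let $P$ be CM of dimension $D\ge1$, and delete a $D$-cell which occurs in a
$D$-cycle. The image of the top differential does not change, neither in
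$\Ch(P)$ nor in a local complex. So the result is CM of dimension $D$, and
$\dim H_D$ has dropped by one.
\end{remark}

To a system we associate the polynomial
\[ \hb_C(t)=\sum_l\hb_l(C)t^l=2^{-D}\sum_\sigma\dim C_\sigma\,
   (2t)^{\dim\sigma}(1-t)^{\codim\sigma}. \]
It is additive on exact sequences and multiplicative on external products, and
$\hb_C(-1)=\chi(C)$. The recursion defining $h_i$ gives
\begin{equation}\label{long}
 (-1)^i2^{-D}h_i(P)=1-\chi(P)+\sum_{l\ge i}(-1)^l\hb_l(P).
\end{equation}
We also have
\begin{equation}\label{local}
 \hb_C(t)=2^{-D}\sum_\tau\chi^\tau(C)\,2^{\dim\tau}(1-t)^{\codim\tau}.
\end{equation}
This follows by comparing the coefficients of $\dim C_\sigma$, since a $j$-cube
has $2^{j-i}\binom ji$ faces of dimension $i$. In particular $\hb_l(C)$ depends
only on the local homology at faces of codimension at least $l$.

\subsection*{Real toric spaces}

Systems $U$ on a simplicial complex $\Delta$ and their local complexes are
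defined in the same way. Here we include the empty face, and $U_F$ has degree
$|F|$ in $\Ch(U)$. For a set $W$ of vertices, $U|_W$ is the restriction to the
faces contained in $W$.

Suppose the vertices of $\Delta$ are vectors in $\FF_2^n$ and its faces are
linearly independent. The pairs $(F,x+\langle F\rangle)$ with $F\in\Delta$ and
$x\in\FF_2^n$, ordered by inclusion in both entries, form a cubical poset
$K(\Delta)$ on which $\FF_2^n$ acts. Placing $U_F$ on $(F,x+\langle F\rangle)$
gives a system $\tilde U$ on $K(\Delta)$. For constant coefficients part b)
below is due to Suciu and Trevisan, see \cite{Su} and \cite{CP}.

\begin{lemma}\label{toric}
\begin{itemize}
\item[a)] The local complex of $\tilde U$ at $(F,x+\langle F\rangle)$ is
isomorphic to the local complex of $U$ at $F$.
\item[b)] Let $\theta:\FF_2^n\to\{\pm1\}$ be a character and $W$ the set of
vertices $v$ with $\theta(v)=-1$. The $\theta$-isotypic part of
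$\Ch(\tilde U)$ is isomorphic to $\Ch(U|_W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Order the vertices, and let $[F,x]$ be the cell $(F,x+\langle F\rangle)$
oriented by its edges out of $x$. Then $[F,x+v]=-[F,x]$ for $v\in F$, and with
the simplicial signs
\[ \partial[F,x]=\sum_{v\in F}\pm\big([F-v,x+v]-[F-v,x]\big). \]
This gives a). The chain $e_F=\sum_x\theta(x)[F,x]$ is nonzero exactly when
$F\subseteq W$, and then $\partial e_F=-2\sum_{v\in F}\pm e_{F-v}$. This
gives b).
\end{proof}

\begin{remark}
The space $\oplus_FU_F$ is a module over the exterior algebra on the vertices.
The Bernstein-Gel'fand-Gel'fand correspondence attaches to it a linear complex,
and $\Ch(U|_W)$ is a direct summand of the fibre of this complex at a point with
support $W$, compare \cite{AAH}. So the homology of $\tilde U$ is governed by
the fibres at finitely many points. We will make the homology of these fibres
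jump while the general fibre is exact.
\end{remark}

Let $\Delta_n$ be the complex of all independent subsets of $\FF_2^n$.

\begin{lemma}\label{ambient}
There is an acyclic CM cubical poset $K$ of dimension $4$ which contains
$K(\Delta_3)\times I$ as a subcomplex.
\end{lemma}

\begin{proof}
Matroid complexes are CM \cite[III.3]{St96}. For a nontrivial character of
$\FF_2^4$ the set $W$ spans, so the restriction of $\Delta_4$ to $W$ is a
matroid complex of rank $4$. Hence $K(\Delta_4)$ is CM by Lemma \ref{toric}.
The cone over $\Delta_3$ with apex the fourth unit vector gives the subcomplex
$K(\Delta_3)\times I$, which carries no nonzero $4$-cycle. By Remark
\ref{delete} we may delete $4$-cells outside it until $H_4$ vanishes.
\end{proof}

\section{A system on the Fano plane}

In this section $\Delta=\Delta_3$. Its vertices are the $7$ points of the Fano
plane, it has all $21$ edges, and its $28$ triangles are the noncollinear
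triples. We name the points $1,2,3,a,b,c,d$ so that the lines are
\[ 123,\quad 1ab,\quad 1cd,\quad 2ac,\quad 2bd,\quad 3ad,\quad 3bc. \]
Arbitrary points are denoted $p,q,r,s$, and $\overline{pq}$ is the line through
$p$ and $q$.

Let $\Delta'$ be obtained by removing the edges $13$ and $23$ and the eight
triangles containing one of them. It consists of the boundary of the tetrahedron
$abcd$, three cones over $4$-cycles in this boundary, and four triangles
on the edge $12$. So $H^1(\Delta')=0$.

\subsection*{Functions on triangles}

Two lines $\{p,q,q'\}$ and $\{p,r,r'\}$ determine a \emph{wheel} with center
$p$, spokes $pq,pq',pr,pr'$, and triangles $pqr$, $pqr'$, $pq'r$, $pq'r'$. There
are $21$ wheels. A triangle belongs to exactly one wheel centered at each of its
vertices.

\begin{lemma}\label{wheel}
Let $f$ be a rational valued function on the triangles of $\Delta$ such that
\[ f(pqr)+f(pq'r')=f(pqr')+f(pq'r) \]
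for each wheel. Then there are numbers $f_p$ with $f(pqr)=f_p+f_q+f_r$.
\end{lemma}

\begin{proof}
The functions $f_p+f_q+f_r$ form a $7$-dimensional space of solutions, so we
must show that the space of all solutions has dimension at most $7$.

The triangles whose vertices have sum $s$ are the translates $s+\ell$ of the
four lines $\ell$ not through $s$. Let $B(s)$ be the sum of $f$ over these four
triangles. For $s'\ne s$ let $A(s,s')$ be the sum over the two with
$s'\in\ell$. Then
\[ A(s,s')+A(s,s+s')=B(s). \]
The equation of the wheel with center $s+s'$ which avoids $s$ and $s'$ says that
$A(s,s')=A(s',s)$. So $A$ takes three values on the pairs of points of a line,
and their pairwise sums are values of $B$. Hence $B$ determines $A$. For fixed
$s$ the six numbers $A(s,s')$ are the pairwise sums of the four values
$f(s+\ell)$. Hence the seven numbers $B(s)$ determine $f$.
\end{proof}

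Suppose we are given a number $\gamma(p,\ell)$ for each line $\ell$ and each
point $p$ on $\ell$. We get a $1$-cochain $\alpha$ and a $2$-cochain $\omega$
on $\Delta$ by
\[ \alpha(p,q)=\gamma(q,\overline{pq})-\gamma(p,\overline{pq}),
   \qquad\omega=\delta\alpha. \]

\begin{lemma}\label{gamma}
There are rational numbers $\gamma(p,\ell)$ such that the following hold.
\begin{itemize}
\item[a)] $\omega$ is nonzero on every triangle of $\Delta$.
\item[b)] If the cochain $(f_p+f_q+f_r)\,\omega(p,q,r)$ is a coboundary on
$\Delta'$, then all the $f_p$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Condition a) is Zariski open and can be satisfied. Condition b) says that a
linear map $\QQ^7\to H^2(\Delta')$, which always kills the constants, has rank
$6$. So it is also open, and we need only one $\gamma$ satisfying b). Take
\[ \gamma(b,1ab)=\gamma(2,2bd)=1,\qquad\gamma(2,123)=2, \]
and all other values zero. The nonzero values of $\alpha$ on $\Delta'$ are then
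given by
\[ \alpha(a,b)=\alpha(1,b)=\alpha(b,2)=\alpha(d,2)=1,\qquad\alpha(1,2)=2. \]
On an oriented $2$-sphere in $\Delta'$ the cochain in b) takes the value
$\sum_pf_p\,\alpha(\lk p)$, where $\lk p$ is the oriented link of $p$ in the
sphere. This value must be zero, which gives the following equations.
\[
\begin{array}{ll}
\text{tetrahedron } abcd & f_c=f_d\\
\text{bipyramid over } 2ac \text{ with apexes } b,d\qquad & f_2=f_c\\
\text{bipyramid over } 3ad \text{ with apexes } b,c & f_3=f_d\\
\text{bipyramid over } 2ac \text{ with apexes } 1,b & f_a=f_2\\
\text{tetrahedron } 12ad & f_1+f_a=2f_d\\
\text{tetrahedron } 12bc & f_1+f_2=2f_b
\end{array}
\]
Hence all the $f_p$ are equal.
\end{proof}

\subsection*{The construction}

\begin{proposition}\label{fano}
There is a system $U$ on $\Delta$ with the following properties.
\begin{itemize}
\item[a)] $\Ch(U)$ is exact, with terms of dimensions $0,28,103,75$ in degrees
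$0,1,2,3$.
\item[b)] Each local complex is exact except at the term given by the triangles.
\item[c)] $\sum_\ell\dim H_1(U|_\ell)=29$, where $\ell$ runs over the seven
lines.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\gamma$ as in Lemma \ref{gamma}. Let $\varepsilon$ be a parameter and put
$g(p,\ell)=1+\varepsilon\gamma(p,\ell)$. For each wheel $w$ let $\eta(w,\ell)$
be $0$ on one of its two lines and $1$ on the other, chosen so that
$\eta(w,123)=0$ whenever $123$ is a line of $w$.

\medskip
\noindent\emph{Vertices and edges.}
Put $U_\emptyset=0$. Let $U_p$ have as basis an element $x_p$ and elements $y_w$
for the three wheels with center $p$. To an edge $e$ on the line $\ell$ we attach
an element $x_e$ and elements $y_{w,e}$ for the four wheels having $e$ as a spoke.
If $e=pq$ and $w$ has center $p$, the restrictions are
\begin{align*}
 x_e|_p&=g(p,\ell)x_p, & x_e|_q&=g(q,\ell)x_q,\\
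 y_{w,e}|_p&=y_w, & y_{w,e}|_q&=\varepsilon\eta(w,\ell)g(q,\ell)x_q.
\end{align*}
Let $U_e$ have these five elements as basis, \emph{except that $x_{13}$ and
$x_{23}$ are left out}. The terms $\Ch_1$ and $\Ch_2$ now have dimensions $28$
and $103$.

\medskip
\noindent\emph{Cycles on triangles.}
For the moment we allow $x_{13}$ and $x_{23}$. Let $F=(p,q,r)$ be an oriented
triangle and $w$ its wheel with center $p$. Write $\eta_q=\eta(w,\overline{pq})$
and $\eta_r=\eta(w,\overline{pr})$. With $[p,q]$ denoting an oriented edge,
consider the chain
\[ z(F,p)=[p,q](y_{w,pq}+\xi_1x_{pq})+[q,r]\,\xi_2x_{qr}
          +[r,p](y_{w,pr}+\xi_3x_{pr}). \]
It is a cycle when
\begin{align*}
 (\xi_1+\varepsilon\eta_q)\,g(q,\overline{pq})&=\xi_2\,g(q,\overline{qr}),\\
 \xi_2\,g(r,\overline{qr})&=(\xi_3+\varepsilon\eta_r)\,g(r,\overline{pr}),\\
 \xi_3\,g(p,\overline{pr})&=\xi_1\,g(p,\overline{pq}).
\end{align*}
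Eliminating $\xi_2$ and $\xi_3$ we get
$(\lambda_F-1)\xi_1=\varepsilon(\eta_r-\eta_q)+O(\varepsilon^2)$, where
\[ \lambda_F=\frac{g(q,\overline{pq})\,g(r,\overline{qr})\,g(p,\overline{pr})}
                  {g(p,\overline{pq})\,g(q,\overline{qr})\,g(r,\overline{pr})}
            =1+\varepsilon\omega(F)+O(\varepsilon^2). \]
So there is a solution in rational functions $\xi_j$ of $\varepsilon$. They are
regular at $\varepsilon=0$, where all three take the nonzero value
\[ \xi(F,p)=(\eta_r-\eta_q)/\omega(F). \]

Each of the $20$ triangles of $\Delta'$ gives three cycles $z(F,p)$ in $\Ch_2$.
For each of the other eight triangles, we subtract multiples of one of its three
cycles from the other two so as to cancel $x_{13}$ or $x_{23}$. In all we get
$76$ cycles in $\Ch_2$, regular at $\varepsilon=0$.

\medskip
\noindent\emph{The span of the cycles.}
We claim that at $\varepsilon=0$ they span a space of dimension at least $75$.
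Let $\phi$ be a linear form on $\Ch_2$ vanishing on them, extended by zero on
$x_{13}$ and $x_{23}$. Put
\[ \rho(p,q)=\phi([p,q]x_{pq}),\qquad\psi(w,q)=\phi([p,q]y_{w,pq}), \]
where $p$ is the center of $w$. There is a $2$-cochain $\kappa$, zero on
$\Delta'$, such that $\phi(z(F,p))=\xi(F,p)\kappa(F)$ for all $F$ and $p$. The
function $f=(\delta\rho-\kappa)/\omega$ on triangles does not depend on
orientations, and
\begin{equation}\label{psi}
 \psi(w,q)-\psi(w,r)=(\eta_q-\eta_r)f(pqr).
\end{equation}
The factor $\eta_q-\eta_r=\pm1$ is the same for the four triangles of $w$, so $f$
satisfies the equations of Lemma \ref{wheel}. On $\Delta'$ we have
$f\omega=\delta\rho$, and so $f$ is constant by Lemma \ref{gamma}. Then
$\rho-f\alpha$ is a cocycle on $\Delta'$, hence a coboundary. Thus $\rho$ lies in
a space of dimension $7$. It determines $f$, and by (\ref{psi}) it determines each
$\psi(w,\cdot)$ up to a constant. So the forms $\phi$ make up a space of dimension
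at most $7+21=28$, which proves the claim.

Now fix a general rational $\varepsilon$. The $76$ cycles are then defined and span
a space of dimension at least $75$, all $g(p,\ell)\ne0$, and all
$\lambda_F\neq1$.

\medskip
\noindent\emph{Exactness.}
Let $W$ consist of six points. Then the map from edges to vertices in $\Ch(U|_W)$
is surjective. Indeed, the restriction of $\Delta'$ to $W$ is connected and
contains a triangle $F$. As $\lambda_F\ne1$, the image contains $x_p$ for $p\in F$,
and hence for all $p\in W$. It then contains the $y_w$, since a wheel with center
in $W$ has a spoke in $W$.

It follows that $\Ch_2\to\Ch_1$ is surjective, with kernel of dimension $75$.
Choose a basis of the kernel among our cycles. Let $U_F$ be spanned by the basis
elements coming from $F$, with restriction maps given by their components on the
oriented edges of $F$. This defines a system satisfying a).

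The local complex at a point $p$ is the quotient of $\Ch(U)$ by $\Ch(U|_W)$, where
$W$ is the complement of $p$. So b) at $p$ follows from a) and
$H_0(U|_W)=H_1(U|_W)=0$. Now let $e=pq$ be an edge. Elements of $U_p$ are boundaries
of chains avoiding $q$, and vice versa. So each element of $U_e$ is the
$e$-component of a cycle, and by a) it is a sum of restrictions from triangles.
This is b) at $e$.

Finally $H_1(U|_\ell)$ is the quotient of $\oplus_{p\in\ell}U_p$ by the boundaries
from the edges on $\ell$. For $\ell\ne123$ a basis consists of one $x_p$ and the
three $y_w$ for which $\ell$ is not a line of $w$. For $\ell=123$ it consists of
$x_1$, $x_3$ and three such $y_w$. This gives $6\cdot4+5=29$.
\end{proof}

\begin{corollary}\label{excess}
On the poset $K$ of Lemma \ref{ambient} there is a locally CM system $G$ with
\[ \hb_G(t)=28t+47t^2,\qquad\dim H_2(G)=48,\qquad H_i(G)=0\ \text{ for } i\ne1,2. \]
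\end{corollary}

\begin{proof}
Replace each vertex $v$ of $\Delta$ by $(v,1)\in\FF_2^3\times\FF_2$. The resulting
cubical poset is a double cover of $K(\Delta)$, with deck transformation $(0,1)$.
Take the system $\tilde U$ on the cover. For a face $\sigma$ of $K(\Delta)$, let
$C_\sigma$ be the anti-invariant part of the sum of the two spaces over $\sigma$.
By Lemma \ref{toric} a) the system $C$ is locally CM, and
\[ \hb_C(t)=28t(1-t)^2+103t^2(1-t)+75t^3=28t+47t^2. \]

For the eight characters with $\theta(0,1)=-1$, the set $W$ is the whole plane or
one of the seven lines. Hence $H_i(C)=\oplus_\ell H_i(U|_\ell)$. The complex
$\oplus_\ell\Ch(U|_\ell)$ has only two terms, of dimension $84$ in degree $1$ and
$103$ in degree $2$. So $\dim H_2(C)=103-84+29=48$.

The constant system on $I$ is locally CM with $\hb=1$. Let $G$ be its external
product with $C$, extended by zero from $K(\Delta)\times I$ to $K$.
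\end{proof}

\section{Removing homology from a system}

\subsection*{Syzygies of the constant system}

\begin{lemma}\label{syzygy}
Let $B$ be an acyclic CM cubical poset of dimension $D$, let $C$ be a locally CM
system on $B$, and let $1\le n<D$. There is an exact sequence of locally CM systems
\[ 0\to A\to C'\to C\to0 \]
such that $A$ vanishes on faces of dimension less than $n-1$, $H_i(A)=0$ for
$i\ne n-1,D$, and the connecting map $H_n(C)\to H_{n-1}(A)$ is an isomorphism.
If $n=1$, then $A$ is constant.
\end{lemma}

In particular $H_n(C')=0$, and $H_i(C')\cong H_i(C)$ for all other $i<D$.

\begin{proof}
For a face $\lambda$ let $J(\lambda)$ be the system which is $\QQ$ on the faces
$\sigma\ge\lambda$ and zero elsewhere. Up to a shift, $\Ch(J(\lambda))$ is the local
complex of $B$ at $\lambda$, so it has homology only in degree $D$. A cube containing
$\lambda$ and $\tau$ has a unique smallest face containing both. So the local complex
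of $J(\lambda)$ at $\tau$ is the sum of the shifted local complexes of $B$ at the
minimal upper bounds of $\lambda$ and $\tau$. Hence $J(\lambda)$ is locally CM.

Let $J^j$ be the sum of the $J(\lambda)$ with $\dim\lambda=j$. Then $J^j_\sigma$ is the
space of $j$-cochains on the cube $\sigma$. Let $\Omega^j\subseteq J^j$ be the system of
cocycles. It vanishes on faces of dimension less than $j$. We have $\Omega^0=\QQ$ and
exact sequences
\[ 0\to\Omega^{j-1}\to J^{j-1}\to\Omega^j\to0. \]
By induction $\Omega^j$ is locally CM. For $j<D$ its only homology below degree $D$ is
$H_j(\Omega^j)\cong\QQ$, and the connecting maps between these groups are isomorphisms.
The term of degree $j$ in $\Ch(\Omega^j)$ has one copy of $\QQ$ for each $j$-face. The
sum of the coordinates kills boundaries, and so gives the isomorphism
$H_j(\Omega^j)\cong\QQ$.

Put $H=H_n(C)$, and extend the projection from $n$-cycles to $H$ to a linear map
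$c:\Ch_n(C)\to H$. Sending $x\in C_\sigma$ to the cochain
$\lambda\mapsto c(x|_\lambda)$ defines a morphism $C\to\Omega^n\otimes H$, which is an
isomorphism on $H_n$. Let $C'$ be the pullback of
$J^{n-1}\otimes H\to\Omega^n\otimes H$ along this morphism, and
$A=\Omega^{n-1}\otimes H$.
\end{proof}

\subsection*{Powers}

\begin{proposition}\label{power}
For large $m$ there is a locally CM system $Y$ on $K^m$ such that $H_i(Y)=0$ for
$2m-4\le i<4m$, and
\[ \sum_{l\ge2m-2}(-1)^l\hb_l(Y)<\dim H_{4m}(Y). \]
\end{proposition}

\begin{proof}
Put $V=H_1(G)$ and $H=H_2(G)$. Lemma \ref{syzygy} with $n=1$ gives an exact sequence
$0\to A\to G'\to G\to0$. Here $A$ is constant, so its only homology is $V$ in degree
$0$. Filter $(G')^{\boxtimes m}$ by the number of factors lying in $A$, and let $X$ be
the quotient by the part with at least three such factors. For $i=0,1,2$ the $i$'th
graded piece of $X$ is a sum of $\binom mi$ external products, each with $i$ factors
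$A$ and $m-i$ factors $G$. So $X$ is locally CM and
\[ \hb_X(t)=\sum_{i=0}^2\binom mi\,\hb_A(t)^i\,(28t+47t^2)^{m-i}. \]
The polynomial $\hb_A$ is fixed and has degree at most $4$. So only the seven highest
coefficients of $(28t+47t^2)^{m-i}$ contribute in degrees $\ge2m-2$, and
\begin{equation}\label{small}
 \sum_{l\ge2m-2}|\hb_l(X)|=O(m^8\,47^m).
\end{equation}

We compute the homology of $X$ by the spectral sequence of the filtration. For $G'$
the first page is the direct sum of $H$, in column $0$ and degree $2$, and an
isomorphism $V\to V$ from column $0$ and degree $1$ to column $1$ and degree $0$.
For $X$ the first page consists of columns $0,1,2$ of the $m$'th tensor power of this
complex. Consider a summand of the tensor power having $k\ge1$ factors $(V\to V)$ and
$m-k$ factors $H$. It is exact, and its column $i$ lies in degree $2m-k-i$ for
$0\le i\le k$. After truncation it stays exact if $k\le2$. If $k\ge3$ it has homology
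only in column $2$, which is in degree at most $2m-5$. Hence the only homology of $X$
in degrees $\ge2m-4$ is $H_{2m}(X)=H^{\otimes m}$, of dimension $48^m$.

Now apply Lemma \ref{syzygy} to $X$ on $K^m$ with $n=2m$, and let $Y=X'$. Then
$H_i(Y)=0$ for $2m-4\le i<4m$, and $H_i(Y)\cong H_i(X)$ for $i<2m-4$. Thus
\[ \chi(Y)-\dim H_{4m}(Y)=\chi(X)-48^m. \]
The systems $X$ and $Y$ agree on faces of dimension less than $2m-1$, so
$\hb_l(Y)=\hb_l(X)$ for $l<2m-1$. Subtracting $\sum_{l<2m-2}(-1)^l\hb_l$ from both sides
we get
\[ \sum_{l\ge2m-2}(-1)^l\hb_l(Y)-\dim H_{4m}(Y)
   =\sum_{l\ge2m-2}(-1)^l\hb_l(X)-48^m. \]
By (\ref{small}) this is negative for large $m$.
\end{proof}

\section{Is the cubical $h$-vector nonnegative?}

We now construct a CM cubical poset which has the same top homology as $Y$ and, up to a
shift, the same highest coefficients of $\hb$.

\subsection*{Replacing coefficients by cells}

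\begin{lemma}\label{moore}
Let $Y$ be a system on a cubical poset $B$. For some $r\ge1$ there is a finite simplicial
complex $M$ of dimension at most $r-1$, with nonempty subcomplexes $M_\tau$ for
$\tau\in B$, such that $M_\sigma\subseteq M_\tau$ when $\tau\le\sigma$,
$H_i(M,M_\tau)=0$ for $i\ne r-1$, and the system $\tau\mapsto H_{r-1}(M,M_\tau)$ is
isomorphic to $Y$.
\end{lemma}

\begin{proof}
The restriction maps embed $Y$ in $\oplus_\lambda Y_\lambda\otimes J(\lambda)$, with
$J(\lambda)$ as in the proof of Lemma \ref{syzygy}. Passing to the cokernel increases the
least dimension of a face in the support. So there is an exact sequence
\[ 0\to Y\to E^0\to\cdots\to E^e\to0 \]
where each $E^j$ is a sum of systems $J(\lambda)$. A morphism $J(\lambda)\to J(\mu)$ is a
scalar if $\lambda\le\mu$ and is zero otherwise. We may therefore consider $E$ as a complex
of vector spaces with a basis labelled by faces, in which the differential of an element
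with label $\lambda$ involves only labels $\ge\lambda$. The complex $E_\tau$ is its quotient
by the basis elements with labels $\not\le\tau$.

Take $r\ge2e+3$. Starting from a base point we attach, for $j=e,\ldots,0$, a cell of
dimension $r-1-j$ for each basis element $z$ of $E^j$, so that $E$ becomes the reduced
cellular chain complex. If $z$ has label $\lambda$, we attach its cell to the subcomplex $M'$
formed by the base point and the cells of lower dimension with labels $\ge\lambda$. The
differential of $z$ is a cycle on $M'$ of dimension at most $r-2$. For a $(k-1)$-connected
space with $k\geq 2$, the rational Hurewicz map is surjective in positive degrees up to $2k-1$
\cite{KK}. This applies to $M'$ with $k=r-e-1$. So a nonzero multiple of the cycle is
represented by a map from a sphere. We use this as attaching map and rescale $z$.

At each step we may make the attaching map simplicial and use its simplicial mapping cone in
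place of the cell, as in \cite[Theorem 2C.5]{Ha}. This gives $M$. Let $M_\tau$ be the union of
the base point and the cells with labels $\not\le\tau$. The homology of $(M,M_\tau)$ is that of
$E_\tau$, compatibly with restrictions.
\end{proof}

\begin{lemma}\label{cells}
Let $Y$ be a system on a cubical poset $B$ of dimension $n$. Let $r$ be as in Lemma \ref{moore},
let $u\ge2$, and put $N=ur$. There is a cubical poset $P$ with a surjective folding
$\pi:P\to B\times I^N$ such that the following hold.
\begin{itemize}
\item[a)] $H_i(P)\cong H_{i-N}(Y)$ for $i>n+N-u$.
\item[b)] If $\tau\times\varphi$ is a face of $B\times I^N$ of dimension less than $u$, then
for all $i$
\[ \bigoplus_{\pi(\rho)=\tau\times\varphi}H_i^\rho(P)\cong H^\tau_{i-N+\dim\varphi}(Y). \]
\end{itemize}
\end{lemma}

\begin{proof}
After a barycentric subdivision, the vertices of $M$ are colored by $1,\ldots,r$ so that the
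vertices of each simplex have different colors. For $S\subseteq\{1,\ldots,r\}$ let $Z_\tau(S)$
consist of a symbol $*$ and the simplices outside $M_\tau$ with color set $S$. For
$\tau'\le\tau$ and $S'\subseteq S$ we define a map $Z_\tau(S)\to Z_{\tau'}(S')$. It fixes $*$,
and it sends a simplex to its face with colors $S'$, or to $*$ if this face is in $M_{\tau'}$.
These maps are compatible with composition.

Write $I^N=(I^u)^r$. For a face $\varphi=\varphi_1\times\cdots\times\varphi_r$ let $S(\varphi)$
be the set of $j$ with $\varphi_j=I^u$. Let $P$ consist of the triples $(\tau,\varphi,z)$ with
$z\in Z_\tau(S(\varphi))$. The faces of such a triple are the $(\tau',\varphi',z')$ where
$\tau'\le\tau$, $\varphi'\le\varphi$ and $z'$ is the image of $z$. Then $P$ is a cubical poset,
and forgetting $z$ is a surjective folding.

In the chain complex of $I^u$ consider three chains: the top cell, its boundary, and a fixed
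vertex. The last two give a basis for the homology of $\partial I^u$. Let $L$ be the subcomplex
of $\Ch(P)$ where only these three chains are used in each factor $I^u$. Filtering by $\dim\tau$
and $|S(\varphi)|$, we see that $L$ has the same homology as $P$.

The terms of $L$ using the vertex in some factor form a direct summand, which lies in degrees at
most $n+N-u$. Filter the complementary summand by $\dim\tau$. For a fixed $\tau$ we get the
complex $\oplus_S\QQ Z_\tau(S)$, where $S$ sits in degree $\dim\tau+N-r+|S|$. The symbols $*$ span
an exact subcomplex, and the quotient is the shifted chain complex of $(M,M_\tau)$. So its only
homology is $Y_\tau$, in degree $\dim\tau+N$. Hence the complementary summand has homology
$H_{i-N}(Y)$ in degree $i$. This proves a).

In b) each $\varphi_j$ is a proper face of $I^u$. The homology of the local complex of
$\partial I^u$ at $\varphi_j$ is then one-dimensional, spanned by the image of the boundary of the
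top cell. So the same argument applies to the sum of the local complexes over
$\tau\times\varphi$, and this time the terms using a vertex are absent.
\end{proof}

\subsection*{Killing homology in low degrees}

\begin{lemma}\label{kill}
Let $P$ be a cubical poset of dimension $D$ with a folding to an acyclic cubical poset, and let
$1\le q<D$. Suppose that $H_i(P)=0$ for $q\le i<D$, and that $H_i^\tau(P)=0$ whenever
$\codim\tau>q$ and $i<\codim\tau$. Then $P$ is a subcomplex of a CM cubical poset $P'$ of
dimension $D$, with $H_D(P')\cong H_D(P)$ and $\hb_l(P')=\hb_l(P)$ for $l>q$.
\end{lemma}

\begin{proof}
We add faces of dimension at most $D$ in steps, each satisfying the following condition.
\begin{itemize}
\item[$(*)$] For $i>q$ the group $H_i^\rho$ is unchanged if $\rho$ is an old face, and is zero if
$\rho$ is a new face.
\end{itemize}

\medskip
\noindent\emph{Global homology.}
The mapping cylinder of the folding is acyclic and contains $P$. Let $P_1$ be the union of $P$
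and the $q$-skeleton of the cylinder. The connecting map $H_i(P_1,P)\to\tilde H_{i-1}(P)$ is
bijective for $i<q$ and surjective for $i=q$. If for $i=q$ its kernel contains a nonzero relative
cycle, we delete a $q$-cell occurring in this cycle. This reduces the kernel and keeps both
properties. So we may assume that the map is bijective for all $i\le q$. Then
$\tilde H_i(P_1)=0$ for $i<D$ and $H_D(P_1)\cong H_D(P)$. The new faces have dimension at most
$q$, so $(*)$ holds.

\medskip
\noindent\emph{Local homology.}
Call a face $\tau$ of the current poset $Q$ \emph{bad} if $H_i^\tau(Q)\ne0$ for some $i\le k$,
where $k=\min(q,\codim\tau-1)$. Let $\tau$ be bad and let $L$ be its local complex. Choose a set
$R$ of basis elements of $L_k$ such that the space of boundaries in $L_k$ projects isomorphically
to $\QQ^R$. Let $T$ be the set of faces $\sigma\ge\tau$ with $\dim\sigma\le\dim\tau+k$ and
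$\sigma\notin R$. It spans a subcomplex $L_T$ of $L$. The homology of $L/L_T$ is zero in degrees
$\le k$, and is that of $L$ in higher degrees.

Let $\Sigma$ be the set of pairs $(\rho,\sigma)$ with $\sigma\in T$ and $\rho\le\sigma$, such that
no proper face of $\sigma$ contains both $\rho$ and $\tau$. Order it componentwise. The elements
below $(\rho,\sigma)$ correspond to the faces of $\rho$. So $\Sigma$ is a cubical poset, and
$(\rho,\sigma)\mapsto\rho$ is a folding $\Sigma\to Q$. We replace $Q$ by the mapping cylinder of
this folding. The homotopy type is unchanged, and the new faces have dimension at most
$\dim\tau+k+1\le D$.

To find the effect on local homology we first look at $\Sigma$. Suppose
$(\rho',\sigma')\ge(\rho,\sigma)$, and write $\sigma'=\sigma\times I^j$. Then
$\rho'=\rho''\times I^j$ with $\rho\le\rho''\le\sigma$, and each such $\rho''$ occurs. So the
elements above $(\rho,\sigma)$ form the product of the Boolean interval $[\rho,\sigma]$ and
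$T_{\ge\sigma}$. Hence the local complex of $\Sigma$ at $(\rho,\sigma)$ is exact if
$\rho\ne\sigma$. At $(\sigma,\sigma)$ it lies in degrees at most $k-(\dim\sigma-\dim\tau)$.

There are three kinds of faces in the cylinder.
\begin{itemize}
\item At a new face $s\times\{1\}$ the local complex is exact.
\item At a new face $s\times I$ it is the local complex of $\Sigma$ at $s$. If this is not exact,
then $s\times I$ has larger dimension than $\tau$, and the homology lies in degrees $\le k$.
\item At an old face $\rho$ the new local complex contains the old one. The quotient is the sum of
the local complexes of $\Sigma$ at the faces over $\rho$, shifted up by one. It is exact unless
$\rho\in T$, and has homology only in degrees $\le k$ unless $\rho=\tau$. At $\tau$ the new local
complex is the mapping cone of $L_T\to L$, and so has the homology of $L/L_T$.
\end{itemize}
Thus $(*)$ holds and $\tau$ is no longer bad. No face of dimension at most $\dim\tau$ has become
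bad. Treating the bad faces in order of increasing dimension, we arrive after finitely many steps
at a poset $P'$ without bad faces.

\medskip
By $(*)$ and the hypothesis, $H_i^\tau(P')=0$ for all $\tau$ and $i<\codim\tau$. So $P'$ is CM.
If $\codim\tau>q$, then again by $(*)$ the number $\chi^\tau(P')$ equals $\chi^\tau(P)$ when
$\tau\in P$ and is zero otherwise. The last statement now follows from (\ref{local}).
\end{proof}

\subsection*{Main theorem}

\begin{theorem}\label{main}
In every sufficiently large dimension there is a cubical poset which is Cohen-Macaulay and acyclic
over $\QQ$, and whose cubical $h$-vector has a negative entry.
\end{theorem}

\begin{proof}
Take $m$ and $Y$ as in Proposition \ref{power}. Apply Lemma \ref{cells} with $B=K^m$ and $u=2m+6$.
We get a cubical poset $P$ of dimension $D=N+4m$, where $N$ is even, with a folding to the acyclic
poset $K^m\times I^N$. Put $q=N+2m-4$.

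By Lemma \ref{cells} a), $H_i(P)=0$ for $q\le i<D$ and $H_D(P)\cong H_{4m}(Y)$. A face of codimension
greater than $q$ has dimension less than $u$. Since $Y$ is locally CM, part b) shows that the local
homology at such a face lies in the top degree. So Lemma \ref{kill} applies and gives a CM cubical
poset $P'$.

Let $O$ be the system on $I^N$ which is $\QQ$ on the top cell and zero elsewhere. Then
$\hb_O(t)=t^N$. The right side in Lemma \ref{cells} b) is the local homology of $Y\boxtimes O$ at
$\tau\times\varphi$. By (\ref{local}) we therefore have
\[ \hb_l(P')=\hb_l(P)=\hb_l(Y\boxtimes O)=\hb_{l-N}(Y)\qquad\text{for } l>q. \]
As $D$ is even, $\chi(P')=1+\dim H_{4m}(Y)$. For the even index $i=N+2m-2$, formula (\ref{long}) and
Proposition \ref{power} give
\[ 2^{-D}h_i(P')=\sum_{l\ge2m-2}(-1)^l\hb_l(Y)-\dim H_{4m}(Y)<0. \]

The number $h_i$ depends only on $D$ and the faces of dimension less than $i$. So by Remark
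\ref{delete} we can make $P'$ acyclic without changing $h_i$. Then for each $j\ge0$ the poset
$P'\times I^j$ is acyclic and CM of dimension $D+j$, and $h_i(P'\times I^j)=2^jh_i(P')<0$.
\end{proof}

\begin{remark}
By the universal coefficient theorem these posets are Cohen-Macaulay over all fields outside a finite
set of prime characteristics. They contain $K(\Delta_3)$, which has different squares with the same
four vertices, so they do not have the intersection property.
\end{remark}

We divided by $2$ in Lemmas \ref{toric} and \ref{wheel}, and we used rational homotopy in Lemma
\ref{moore}. Besides Adin's question for complexes with the intersection property, this leaves the
following.

\begin{problem}
Is the cubical $h$-vector nonnegative for every cubical poset which is Cohen-Macaulay over $\FF_2$?
\end{problem}

\end{document}
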